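# Directed polymers with random phases

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a directed polymer whose weights have independent uniform phases, so that paths interfere and there is no Gibbs measure. When the amplitudes have a slowly varying tail, we show in every dimension that the Kardar–Parisi–Zhang exponents $1/3$ and $2/3$ are upper bounds for the fluctuations of $\log|Z|$ and for the wandering of the paths. For exponentially distributed energies, the same bounds hold with an error in the exponents that vanishes with the temperature. The proof uses no exact formula or invariant measure. It reduces the effect of a shear to the points where two polymers separate, and shows that there are few such points.

## 1. Introduction

Let $d\ge1$, and let $\Pi_t$, $t\in\mathbb Z$, be independent Poisson processes on $\mathbb R^d$ with a common constant intensity. We call $\Pi_t$ *row $t$* and write its points as $z=(t,y_z)$. Each point has a weight $w_z=\omega_z\zeta_z$. The $\zeta_z$ are standard complex Gaussians, the *amplitudes* $\omega_z$ are copies of a random variable $\omega\ge1$, and all are independent. We assume throughout that $\log\omega$ has finite moments of all orders.

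Put $K(y)=e^{-|y|^2/2}$. For $s<s'$ define
$$
Z\big((s,y_s),(s',y_{s'})\big)=\sum\ \prod_{t=s}^{s'-1}K(y_{t+1}-y_t)\prod_{t=s+1}^{s'-1}w_{(t,y_t)},
$$
where the sum is over all choices of $y_t\in\Pi_t$ for $s<t<s'$. Write $Z_n(x)=Z((0,0),(n,x))$ and
$$
h_n(x)=\log|Z_n(x)|+\frac{|x|^2}{2n},\qquad F_n=h_n(0).
$$

For the Brownian polymer in $1+1$ dimensions, O'Connell [14] expressed the law of the partition function through the quantum Toda lattice. Its fluctuation and wandering exponents are $1/3$ and $2/3$ [16], and its scaling limit is known [4, 18]. These exponents are expected to require neither solvability nor positivity of the weights. We prove the upper bounds in this prediction for a model that has neither.

**Theorem 1.1.** *Suppose that $u\mapsto P(\omega\ge u)$ is slowly varying. Then, for every $d\ge1$,*
$$
\operatorname{Var}F_n\le n^{2/3+o(1)}.
$$
*Moreover, for every $\varepsilon>0$, with probability tending to one, the points of any row at distance more than $n^{2/3+\varepsilon}$ from the origin contribute at most $e^{-n^{1/3}}|Z_n(0)|$ to $Z_n(0)$.*

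For example, $\log\omega$ may have any stretched exponential law. Only the tail matters, so $\omega$ may also equal $1$ with probability arbitrarily close to one.

We do not obtain the matching lower bound expected for $d=1$. There we prove only $\operatorname{Var}F_n\ge n^{1/3-o(1)}$. The proof also does not cover real signs or light-tailed amplitudes.

## 2. Interfering paths

Nguyen, Spivak and Shklovskii [13] introduced sums over directed paths with random signs to describe tunnelling in an Anderson insulator. The exponents of such sums were disputed. Medina, Kardar, Shapir and Wang [10] argued for the values of the positive polymer, whereas Zhang [19] proposed the wandering exponent $3/4$ for complex amplitudes. Simulations of localized systems support the first answer [17]. Theorem 1.1 excludes the second for the present model. The corresponding problem on a tree was analysed by Derrida, Evans and Speer [6].

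For positive weights, standard methods give a variance of order at most $n/\log n$ [1] and, in Gaussian environments, a wandering exponent at most $3/4$ [11]. The KPZ exponents are known for certain models with an explicit invariant measure [3, 8]; see also [20]. Integration by parts in the noise has been used to study the covariance of the free energy in solvable models [7, 15].

We borrow the use of shear invariance from work on the Burgers equation [2]. Passing from increments to exponents follows the usual reasoning behind the KPZ relation [5, 12].

Two standard facts will be used.

- *Mecke's formula* [9]. For a Poisson process $\Pi$ with intensity measure $\nu$, one has $E\sum_{z\in\Pi}f(z,\Pi)=\int Ef(z,\Pi\cup\{z\})\,\nu(dz)$ whenever $f$ is nonnegative or integrable.
- *Bulinskaya's lemma.* A $C^1$ complex Gaussian process on a line, with nondegenerate one-point laws, almost surely has no zeros.

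## 3. The main result

For $\alpha>0$, consider the condition that, for some $c_\alpha>0$,
$$
P(\omega\ge Mu)\ge c_\alpha M^{-\alpha}P(\omega\ge u),\qquad M,u\ge1. \tag{$\mathrm H_\alpha$}
$$
A slowly varying tail satisfies this for every $\alpha$, by Potter's bounds. If $\omega=e^{\beta X}$ with $X$ standard exponential, it holds with $\alpha=1/\beta$.

We write $\|\cdot\|_p$ for the $L^p$ norm and $\lesssim$ for inequality up to a factor that is independent of $n$ and of the space-time points involved.

**Theorem 3.1.** *For every $p\ge1$ and $\varepsilon>0$ there is $\alpha=\alpha(d,p,\varepsilon)>0$ such that $(\mathrm H_\alpha)$ implies*
$$
\|h_n(x)-h_n(0)\|_p\lesssim n^\varepsilon(1+|x|)^{1/2},\qquad |x|\le n.
$$

Translate row $t$ by $tv/n$, for every $t$, and move the endpoint from $x$ to $x+v$. This multiplies the weight of every path by $\exp((|x|^2-|x+v|^2)/2n)$. Hence $h_n$ is stationary in $x$, and its derivative is a sum of $n-1$ terms, one for the translation of each row.

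We test these terms against a function of $h_n(x)-h_n(0)$. Two cancellations show that a row contributes only if it contains a *fork*, a point used by both polymers at which their continuations differ. One cancellation integrates over the position of a point, and the other conjugates phases. To count forks, we increase the amplitude of one of them until no other fork can precede it.

We first deduce the consequences of Theorem 3.1, using the elementary Lemmas 6.1 and 6.2 below.

## 4. The exponents

The contribution of $z\in\Pi_t$ to $Z_n(0)$ is
$$
U_z=Z((0,0),z)\,w_z\,Z(z,(n,0)).
$$
The following corollary contains Theorem 1.1.

**Corollary 4.1.** *Let $p\ge1$, $0<\varepsilon<1/6$ and $\ell=n^{2/3+\varepsilon}$. There is $\alpha=\alpha(d,p,\varepsilon)>0$ such that $(\mathrm H_\alpha)$ implies the following.*

1. *With probability $1-O(n^{-p})$,*
$$
\sum_{z\in\Pi_t,\ |y_z|>\ell}|U_z|\le e^{-n^{1/3}}|Z_n(0)|\qquad\text{for all }0<t<n.
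$$
2. $\|F_n-EF_n\|_p\lesssim n^{1/3+\varepsilon}$.

*Proof.* Apply Theorem 3.1 with $\varepsilon/2$ and a large moment $k$. Stationarity and the triangle inequality give, for $t\le n$ and all $y$,
$$
\|h_t(y)-h_t(0)\|_k\lesssim n^{\varepsilon/2}\big(1+|y|^{1/2}+|y|t^{-1/2}\big). \tag{4.1}
$$
Call an event *likely* if it fails with probability $O(n^{-q})$, where $q$ can be made arbitrarily large by increasing $k$.

(1) Put $\tau=t(n-t)/n\le n/4$ and
$$
G(y)=\log\big|Z((0,0),(t,y))\,Z((t,y),(n,0))\big|.
$$
This function is independent of row $t$. By time reversal, $G(y)+|y|^2/2\tau$ is the sum of a copy of $h_t$ and a copy of $h_{n-t}$. For $|y|\ge\ell$, (4.1) therefore gives
$$
P\big(G(y)>G(0)-|y|^2/n\big)\lesssim\big(n^{-\varepsilon/2}\ell/|y|\big)^k.
$$
By Mecke's formula, it is likely that $G(y_z)\le G(0)-|y_z|^2/n$ for all $z\in\Pi_t$ with $|y_z|>\ell$. Since $\log^+|w_z|$ has all moments and $\ell^2/n=n^{1/3+2\varepsilon}$, it is likely that the sum in (1) is at most $e^{G(0)-3n^{1/3}}$.

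Let $y_*$ be the point of $\Pi_t$ nearest the origin. By (4.1), it is likely that $G(y_*)\ge G(0)-n^{1/3}$. Given everything except the Gaussians in row $t$, the variable $Z_n(0)$ is a centred complex Gaussian of variance at least $e^{2G(y_*)}$. So it is likely that $|Z_n(0)|\ge e^{G(0)-2n^{1/3}}$. A union bound over $t$ proves (1).

(2) Write $F^x(\Pi)=\log|Z((0,x),(n,x))|$ in the environment $\Pi$, and choose $|x|=3\ell$. Let $\Pi'$ be an independent environment. Let $\Pi''$ agree with $\Pi$ in the tube $\{|y|\le\ell\}$ and with $\Pi'$ outside it.

Pass from $\Pi$ to $\Pi''$ one row at a time. Every intermediate environment has the original law. When row $t$ is changed, the contributions of its points inside the tube are unchanged. Part (1) thus shows that $|F^0(\Pi)-F^0(\Pi'')|\le1$ is likely. Using the tube around $x$, we find in the same way that $|F^x(\Pi')-F^x(\Pi'')|\le1$ is likely. The exceptional events are negligible in $L^p$, by Lemma 6.2.

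Now move the two endpoints from $0$ to $x$, one at a time. The two parabolic terms cancel, so Theorem 3.1 gives
$$
\|F^0(\Pi'')-F^x(\Pi'')\|_p\lesssim n^{\varepsilon/2}\ell^{1/2}=n^{1/3+\varepsilon}.
$$
Since $F^0(\Pi)$ and $F^x(\Pi')$ are independent copies of $F_n$, Jensen's inequality proves (2). ∎

## 5. The case $d=1$

In one transverse dimension, a projection argument of the type used in [12] gives a polynomial lower bound.

**Corollary 5.1.** *Let $d=1$. Under the assumptions of Corollary 4.1, $\operatorname{Var}F_n\gtrsim n^{1/3-\varepsilon}$ for large $n$.*

*Proof.* Condition on everything except the Gaussians in row $t$, and write $Z_n(0)=\sum_{z\in\Pi_t}\zeta_zu_z$. The conditional mean of $F_n$ is $\frac12\log\sum|u_z|^2$ plus a constant. Differentiating with respect to the variance of $\zeta_z$, we see that the conditional mean of $(|\zeta_z|^2-1)F_n$ is
$$
\frac{|u_z|^2}{2\sum_{z'}|u_{z'}|^2}.
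$$
By Corollary 4.1(1) and Lemma 6.1, the expected sum of these quantities over $|y_z|\le\ell$ tends to $1/2$, uniformly in $t$.

Let $Y$ be the sum of $|\zeta_z|^2-1$ over the points with $0<t<n$ and $|y_z|\le\ell$. Then $\operatorname{Cov}(F_n,Y)\gtrsim n$ and $\operatorname{Var}Y\lesssim n\ell$. Cauchy–Schwarz finishes the proof. ∎

## 6. Three consecutive rows

**Lemma 6.1.** *Let $X$ take values in a Hilbert space and be complex linear in each of at most three independent sequences of independent standard complex Gaussians. If $0<E|X|^2<\infty$, then*
$$
E|X|^q\le C_q(E|X|^2)^{q/2},\qquad q>-2.
$$

*Proof.* With one sequence, $|X|^2/E|X|^2$ is a convex combination of standard exponential variables, so Jensen's inequality applies. In general, integrate one sequence at a time. At each stage the conditional second moment is the squared norm of a Hilbert-valued expression that is linear in each remaining sequence. ∎

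Fix $n\ge2$, $|x|\le n$, a unit vector $v$, an integer $p\ge1$, and $0<\delta\le1/10$. Let $\partial$ denote differentiation in direction $v$. From now on, the positive constants $c,C$ depend only on $d$ and $p$. Constants implicit in $\lesssim$ may also depend on the environment law, on $\delta$, and on the order of a moment.

Set $x_0=0$ and $x_1=x$. Replace row $0$ by the origin, and row $n$ by two labelled points at $x_0$ and $x_1$. Give these three points amplitude $1$ and independent Gaussian marks $\zeta^o,\zeta^0,\zeta^1$. For $0<t<n$ and $j=0,1$, put
$$
a(t,y)=\zeta^oZ((0,0),(t,y)),\qquad
b_j(t,y)=e^{|x_j|^2/2n}Z((t,y),(n,x_j))\,\zeta^j.
$$
On row $0$ let $a=1$. On row $n$ let $b_j$ equal $e^{|x_j|^2/2n}$ at the $j$th point and $0$ at the other. Then
$$
a(t,y)=\sum_{z\in\Pi_{t-1}}K(y-y_z)w_za(z),\qquad
b_j(t,y)=\sum_{z\in\Pi_{t+1}}K(y-y_z)w_zb_j(z). \tag{6.1}
$$

Fix $0<t<n$. Define vectors $u_j,\partial u_j\in\ell^2(\Pi_t)$ by
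$$
u_{j,z}=\omega_z\,(ab_j)(t,y_z),\qquad \partial u_{j,z}=\omega_z\,\partial(ab_j)(t,y_z).
$$
The sums $Z_j=\sum_z\zeta_zu_{j,z}$ do not depend on $t$, and
$$
D:=\log|Z_1/Z_0|=h_n(x)-h_n(0)+\log|\zeta^1/\zeta^0|.
$$

Let $E_t$ denote conditional expectation given everything except the Gaussians in rows $t-1,t,t+1$. Define
$$
A(y)=E_t|a(t,y)|^2,\qquad
\Gamma_{ij}(y)=E_t\big[b_i(t,y)\overline{b_j(t,y)}\big],\qquad
S_j=E_t|Z_j|^2,
$$
$$
\mu_j(z)=\frac{\omega_z^2A(y_z)\Gamma_{jj}(y_z)}{S_j},\qquad
s(y)^2=\frac{\det\Gamma(y)}{\Gamma_{00}(y)\Gamma_{11}(y)},\qquad
D_t=\frac12\log\frac{S_1}{S_0}.
$$
Each $\mu_j$ is a probability measure on row $t$. The number $s(y)\in[0,1]$ measures how far $b_0$ and $b_1$ are from being proportional near $y$. By Lemma 6.1, $D-D_t$ has exponential tails, uniformly in all parameters.

We need two measures of regularity. Let $\Lambda\ge1$ be the least number such that
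$$
\operatorname{dist}(y,\Pi_{t'})^2+\sum_{z\in\Pi_{t'},\,|y_z-y|\le1}(1+\log\omega_z)\le\Lambda(1+|y|)^\delta
$$
for all $y$ and all $0<t'<n$. A union bound gives $\|\Lambda\|_k\lesssim n^\delta$ for every $k$.

Let $\pi_j$ be the probability measure on $(z_-,z_+)\in\Pi_{t-1}\times\Pi_{t+1}$ with weights proportional to
$$
\omega_{z_-}^2|a(z_-)|^2\;\omega_{z_+}^2|b_j(z_+)|^2\;e^{-|y_+-y_-|^2/2}, \tag{6.2}
$$
where $y_\pm=y_{z_\pm}$. Set
$$
R=1+\max_j\log\int e^{|y_-|+|y_+|}d\pi_j,\qquad
L=\Lambda^2R^{2\delta},\qquad J(y)=(R+|y|)^2.
$$
These quantities are fixed under $E_t$, and $R$ does not depend on row $t$.

**Lemma 6.2.** *For every $k$, we have $\|R\|_k+\|\log|Z_j|\|_k\lesssim n^4$ and $\|L\|_k\lesssim n^{10\delta}$.*

*Proof.* Condition on all positions and amplitudes. Distinct paths are then orthogonal, so second moments are sums over paths of $\prod K^2\omega^2$.

Group the points into unit cubes. The sum of $\omega_z^2$ in the cube at $y$ is at most $e^{C\Lambda(1+|y|)}$. A path from the origin with steps $\xi_i$ stays within distance $\sum|\xi_i|$ of it. Hence the conditional mean of $|Z_j|^2$ is at most
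$$
\sum_{\xi_1,\ldots,\xi_n\in\mathbb Z^d}
\exp\Big(Cn\Lambda\Big(n+\sum|\xi_i|\Big)-\tfrac14\sum|\xi_i|^2\Big)\le e^{Cn^3\Lambda^2}.
$$
The same bound holds for the conditional mean of the sum of (6.2) weighted by $e^{|y_-|+|y_+|}$. The analogous estimate for $\prod K|w|$ shows that all our series and their derivatives converge absolutely.

For lower bounds, apply Lemma 6.1 with $q=-1$, one row at a time. Retain only the path through the points nearest the origin. This bounds the conditional mean of $1/|Z_j|$ by $e^{C(n\Lambda+n^2)}$, and likewise those of $1/|a|$ and $1/|b_j|$ at points of this path. In particular, it bounds one of the weights (6.2) from below. Markov's inequality now gives the assertions. ∎

**Lemma 6.3.**

1. $E_t|\partial u_j|^2\lesssim LS_j$.
2. $\mu_j(z)\le\omega_z^2e^{CL}\min(1,e^{R-|y_z|})$.
3. *In each sum in (6.1), normalize the conditional variances of the terms to a probability measure. Under this measure, $|y-y_z|$ has fourth moment $\lesssim J(y)^4$.*

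*These statements remain true after adding to row $t$ a point whose amplitude lies in $(0,\omega]$, provided $\Lambda$ is replaced by $\Lambda+1+\log\omega$ in the definition of $L$.*

*Proof.* With $\bar y=(y_-+y_+)/2$, we have
$$
K(y-y_-)^2K(y_+-y)^2=e^{-2|y-\bar y|^2-|y_+-y_-|^2/2}.
$$
Thus $\mu_j$ is the $z$-marginal of the probability measure proportional to $\omega_z^2e^{-2|y_z-\bar y|^2}\pi_j$. The definition of $\Lambda$ and Young's inequality give
$$
\sum_z\omega_z^2e^{-2|y_z-\bar y|^2}\ge e^{-CL-|\bar y|/R},\qquad
\sum_z\omega_z^2e^{-|y_z-\bar y|^2}\le e^{CL+|\bar y|/R}.
$$
Also $\int e^{|\bar y|/R}d\pi_j\le e$. The normalizing constant is therefore at least $e^{-CL}$. Together with $e^{-2|y-\bar y|^2}\le Ce^{|\bar y|-|y|}$, this proves (2).

The same estimates show that $e^{|y_z-\bar y|^2}$ has mean at most $e^{CL}$, so $|y_z-\bar y|^2$ has mean at most $CL$. Differentiating $K(y-y_-)K(y_+-y)$ produces the factor $2v\cdot(\bar y-y)$. This proves (1).

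The measures in (3) are the marginals of $e^{-2|y-\bar y|^2}\pi_j$, after normalization. By Jensen's inequality its mass is at least $e^{-CJ(y)}$. So $e^{|y_\pm|}$ has mean at most $e^{CJ(y)}$, which proves (3).

Adding a point preserves the lower bounds above, and preserves the upper bounds with the enlarged $\Lambda$. ∎

We will use the following consequence of (2). For fixed $c_1,C_1>0$,
$$
\sum_{z\in\Pi_t}J(y_z)^{C_1}\mu_0(z)^{c_1}\lesssim(R+L)^{C_2},\qquad
\int_{\mathbb R^d}\!\int_0^\omega J(y)^{C_1}\mu_0(z)^{c_1}\frac{d\omega'}{\omega'}\,dy\lesssim(R+L)^{C_2}, \tag{6.3}
$$
where $C_2$ depends only on $d$ and $C_1$. In the integral, $z=(t,y)$ is an added point of amplitude $\omega'$. To see this, use $\mu_0\le1$ when $|y|$ and $|\log\omega'|$ are at most a constant times $R+L$, and use the exponential decay in (2) elsewhere.

## 7. Cancellation relations

Put $\psi(r)=r^{2p-1}$ and $W(r)=(1+|r|)^{2p-2}$. The derivative of $Z_0$ under translation of row $t$ is $\dot Z=\sum_z\zeta_z\partial u_{0,z}$. Define
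$$
I_t=E\big[\psi(D)\operatorname{Re}(\dot Z/Z_0)\big].
$$
Let $\eta=n^{-Q}$, where $Q$ will be chosen below. Call $z\in\Pi_t$ a *fork* if
$$
\min\{\mu_0(z),\mu_1(z),s(y_z)\}\ge\eta,
$$
and let $N_t$ be the number of forks in row $t$. A fork remains a fork when its amplitude is increased. Whatever its amplitude, it satisfies
$$
\Big|D_t-\frac12\log\frac{\Gamma_{11}(y_z)}{\Gamma_{00}(y_z)}\Big|\le\frac12\log\frac1\eta. \tag{7.1}
$$

**Proposition 7.1.** *There is $Q=Q(d,p)$ such that*
$$
|I_t|\lesssim n^{20\delta}E[W(D_t)N_t]+n^{-1}.
$$

*Proof.* Errors of order $n^C\eta^c$ are acceptable, since we may take $Q$ large.

**Step 1: the Gaussians in row $t$.** Take the inner product to be linear in its first argument, and put
$$
e_j=\frac{u_j}{|u_j|},\quad \gamma=\langle e_1,e_0\rangle,\quad
e_\perp=e_1-\gamma e_0,\quad \sigma=|e_\perp|^2,\quad
\Delta=\log\frac{|u_1|}{|u_0|}.
$$
Condition on everything except these Gaussians. Orthogonal decomposition gives
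$$
D=\Delta+\log|\gamma+\sqrt\sigma\,\tau|,\qquad
\frac{\dot Z}{Z_0}=\frac{\langle\partial u_0,e_0\rangle+\langle\partial u_0,e_\perp\rangle\,\tau/\sqrt\sigma}{|u_0|}+\text{remainder}.
$$
Here $\tau$ has density $\pi^{-1}(1+|\tau|^2)^{-2}$, and the remainder is centred given $(Z_0,Z_1)$. Terms containing $e_\perp$ are omitted when $\sigma=0$. It follows that
$$
I_t=E\Big[|u_0|^{-1}\operatorname{Re}\big\langle\partial u_0,\ m(\Delta,\sigma)e_0+g(\Delta,\sigma)\bar\gamma e_\perp\big\rangle\Big], \tag{7.2}
$$
where, with $\varrho=(\sinh^2l+\sigma)^{1/2}$,
$$
m=\psi(\Delta)+\frac12\int_{\mathbb R}\psi'(\Delta+l)\Big(\operatorname{sgn}l-\frac{\sinh l}{\varrho}\Big)dl,
\qquad
g=\frac12\int_{\mathbb R}\frac{\psi'(\Delta+l)}{\varrho(\varrho+\cosh l)}\,dl.
$$
To check these formulas, write $\gamma+\sqrt\sigma\tau$ in polar coordinates with modulus $e^l$. Then $l$ has density $\sigma\cosh l/(2\varrho^3)$, which gives $m$. For $g$, first integrate by parts using
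$$
\tau(1+|\tau|^2)^{-2}=-\partial_{\bar\tau}(1+|\tau|^2)^{-1}.
$$
The angular integral that remains is
$$
\frac1{2\pi}\int_0^{2\pi}\frac{\cos\phi\,d\phi}{\cosh l-|\gamma|\cos\phi}
=\frac{|\gamma|}{\varrho(\varrho+\cosh l)}.
$$

For $0<\sigma\le2$, the formulas yield
$$
|\partial_\Delta m|+\sqrt\sigma\,|\partial_\sigma m|+\sigma|\partial_\sigma g|\lesssim W(\Delta),\qquad
|g|+|\partial_\Delta g|\lesssim W(\Delta)\log(3/\sigma).
$$
Replace $g(\Delta,\sigma)\bar\gamma e_\perp$ in (7.2) by
$$
V=g(\Delta,\sigma+\eta)\bar\gamma e_\perp.
$$
This changes the vector by $O(W(\Delta)\sqrt\eta)$. We have $|V|\lesssim W(\Delta)$. As functions of $(e_0,e_1,\Delta)$, both $m$ and $V$ have local Lipschitz constants $\lesssim W(\Delta)\log n$.

By Lemmas 6.1 and 6.3(1), for every $k$,
$$
\big(E_tW(\Delta)^k\big)^{1/k}\lesssim W(D_t),\qquad
\Big(E_t\big(|\partial u_j|/|u_j|\big)^{3/2}\Big)^{2/3}\lesssim\sqrt L. \tag{7.3}
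$$
Write $\partial u_{0,z}=(\rho_z+i\theta_z)u_{0,z}$ with $\rho_z,\theta_z$ real. We obtain
$$
I_t=E\sum_z\rho_zf_z+EB+O(n^C\sqrt\eta), \tag{7.4}
$$
where
$$
f_z=m|e_{0,z}|^2+\operatorname{Re}(e_{0,z}\overline{V_z}),\qquad
B=\operatorname{Re}\langle i\theta e_0,V\rangle.
$$
The product $\theta e_0$ is taken coordinatewise. Cauchy–Schwarz and (7.3) show that the sum in (7.4) is absolutely integrable.

**Step 2: the moduli.** Apply Mecke's formula to the first term of (7.4), adding a point $z=(t,y)$ of amplitude $\omega$. The quantity $f_z$ is unchanged when $u_{0,z}$ and $u_{1,z}$ are multiplied by a common phase. With all other points fixed, it is therefore a function $f(\lambda,r)$ of
$$
\lambda=\omega|ab_0|(t,y),\qquad r=(b_1/b_0)(t,y).
$$
Moreover, $\rho_z=\partial\log\lambda$. Let $\Psi(\lambda,r)=\int_0^\lambda f(\lambda',r)\,d\lambda'/\lambda'$. Then
$$
\rho_zf_z=\partial\big[\Psi(\lambda,r)\big]-(d_r\Psi)[\partial r].
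$$
On almost every line in direction $v$, the function $ab_0$ has no zeros, and $\Psi$ tends to zero at both ends. The first term thus integrates to zero.

Varying $r$ changes only the coordinate $u_{1,z}$. The Lipschitz bounds of Step 1 give
$$
\Big|E\sum_z\rho_zf_z\Big|\lesssim
\log n\;E\int_{\mathbb R^d}\!\int_0^\omega W(\Delta)X\,\frac{d\omega'}{\omega'}\,dy, \tag{7.5}
$$
where the added point now has amplitude $\omega'$, and
$$
X=\frac{|u_{0,z}\partial u_{1,z}-u_{1,z}\partial u_{0,z}|}{|u_0||u_1|}.
$$

We bound $X$ in two ways. First, $X\le\sum_j|\partial u_j|/|u_j|$, so (7.3) applies.

Second, let $\kappa=\Gamma_{10}(y)/\Gamma_{00}(y)$ and put $\epsilon=b_1-\kappa b_0$, keeping $\kappa$ fixed when differentiating. Then
$$
E_t|\epsilon|^2=s^2\Gamma_{11},\qquad |\kappa|^2\Gamma_{00}\le\Gamma_{11}.
$$
Cauchy–Schwarz in (6.1), together with Lemma 6.3(3), gives
$$
E_t|\partial\epsilon|^2\lesssim sJ^2\Gamma_{11},\qquad E_t|\partial b_0|^2\lesssim J^2\Gamma_{00}.
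$$
The numerator of $X$ equals $\omega'^2|a|^2|b_0\partial\epsilon-\epsilon\,\partial b_0|$. Using Lemma 6.1 for the denominator, we get
$$
E_tX^{1/4}\lesssim(J^2\mu_0\mu_1s)^{1/8}.
$$
Interpolation between the two bounds yields
$$
E_t[W(\Delta)X]\lesssim W(D_t)\sqrt L\,\min(1,J^2\mu_0\mu_1s)^c. \tag{7.6}
$$

If $z$ is not a fork, then $\mu_0\mu_1s\le(\eta\mu_0)^{1/2}$. By (6.3) and Lemma 6.2, this part of (7.5) is $O(n^C\eta^c)$.

If $z$ is a fork, then $\omega'^2\ge\eta e^{-CL}$ by Lemma 6.3(2). So the relevant amplitudes have $d\omega'/\omega'$-measure $\lesssim L+\log n$. The point is also a fork at amplitude $\omega$, and by (7.1) this change affects $W(D_t)$ by at most a power of $\log n$.

We may discard the event $L>n^{11\delta}$: its probability decays faster than every power of $n$, and (6.3) controls the integral on it. Applying Mecke's formula again, we conclude that
$$
\Big|E\sum_z\rho_zf_z\Big|\lesssim n^{20\delta}E[W(D_t)N_t]+n^C\eta^c. \tag{7.7}
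$$

**Step 3: the phases.** By (7.3),
$$
\big(E_t|B|^{4/3}\big)^{3/4}\lesssim W(D_t)\sqrt L. \tag{7.8}
$$
Thus $E[|B|;N_t\ge1]$ satisfies the bound in (7.7). Suppose now that $N_t=0$, an event that is fixed under $E_t$. We construct a measure-preserving map which nearly reverses the sign of $B$.

Let $\phi$ be an independent uniform angle, and set
$$
\beta_j=b_j/\sqrt{S_j},\qquad b_*=\beta_0+e^{i\phi}\beta_1.
$$
Make the substitutions
$$
\zeta_z\mapsto\bar\zeta_z\,\frac{\overline{a(z)}}{a(z)}\quad(z\in\Pi_{t-1}),\qquad
\zeta_z\mapsto\bar\zeta_z\,\frac{\overline{b_*(z)}}{b_*(z)}\quad(z\in\Pi_{t+1}).
$$
They preserve the conditional law of the Gaussians. By (6.1), they conjugate the functions $a(t,\cdot)$ and $b_*(t,\cdot)$. We mark transformed quantities with a tilde.

Fix $z\in\Pi_t$ and, for the moment, $\phi$. Let $\kappa_j$ be the conditional regression coefficient of $\beta_j(z)$ on $b_*(z)$. Define functions of $y$ by
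$$
q=\omega_zab_*,\qquad \epsilon_j=\omega_za(\beta_j-\kappa_jb_*).
$$
At $y_z$ they satisfy
$$
u_{j,z}/\sqrt{S_j}=\kappa_jq+\epsilon_j,\qquad
\tilde u_{j,z}/\sqrt{S_j}=\kappa_j\bar q+\tilde\epsilon_j. \tag{7.9}
$$
Differentiating the first of these decompositions in $y$ gives
$$
\big|\theta_z-\operatorname{Im}(\partial q/q)\big|\,\frac{|u_{0,z}|}{\sqrt{S_0}}
\le|\partial\epsilon_0|+|\partial q/q|\,|\epsilon_0|. \tag{7.10}
$$
The corresponding inequality after the substitution has $-\operatorname{Im}(\partial q/q)$ in place of $\operatorname{Im}(\partial q/q)$.

To estimate the errors, put
$$
\chi=\frac{E_t|\beta_0(z)|^2+E_t|\beta_1(z)|^2}{E_t|b_*(z)|^2},\qquad
\vartheta=s(y_z)^2\min_j\mu_j(z).
$$
The residual variance in either regression is the determinant of the covariance matrix of $(\beta_0,\beta_1)$, divided by $E_t|b_*|^2$. Together with Lemmas 6.1 and 6.3(3), used as in Step 2, this gives
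$$
E_t|\epsilon_j|^2\le\chi\vartheta,\qquad
E_t|\partial\epsilon_j|^2\lesssim\chi J^2\sqrt\vartheta,\qquad
E_t|\partial q/q|\lesssim J\sqrt\chi.
$$
The transformed errors obey the same bounds.

For some angle $\phi_0$ we have
$$
\tfrac12\le\chi\le\max\big(1,(1+\cos(\phi-\phi_0))^{-1}\big).
$$
So the mean of $\chi^{1/4}$ over $\phi$ is bounded. Since $z$ is not a fork, we also have $\vartheta\le(\eta\mu_0(z))^{1/2}$. Let
$$
\mathcal E=\sum_{z\in\Pi_t}\sum_{j=0,1}
\Big(|\partial\epsilon_j|+|\partial\tilde\epsilon_j|+(1+|\partial q/q|)(|\epsilon_j|+|\tilde\epsilon_j|)\Big).
$$
From now on, let $E_t$ include the average over $\phi$. Subadditivity of the fourth root and (6.3) give
$$
E_t\mathcal E^{1/4}\lesssim\eta^c(R+L)^C. \tag{7.11}
$$

The expression $B$ is invariant under a common unitary transformation of $u_0$, $u_1$ and $\theta u_0$, and it is odd in the last vector. Multiply coordinate $z$ of each transformed vector by $q/\bar q$. By (7.9) and (7.10), the resulting vectors are within $O(\mathcal E)$ of $(u_0,u_1,-\theta u_0)$, after normalization by the appropriate $\sqrt{S_j}$. The Lipschitz bound on $V$ therefore gives
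$$
|B+\tilde B|\lesssim\log n\,\big(W(\Delta)+W(\tilde\Delta)\big)\big(1+|\theta e_0|\big)\,
\mathcal E\sum_j\Big(\frac{\sqrt{S_j}}{|u_j|}+\frac{\sqrt{S_j}}{|\tilde u_j|}\Big).
$$
Raise this to the power $1/16$ and use Hölder's inequality with (7.3), (7.11) and Lemma 6.1. Interpolating the result with (7.8), we find that on $\{N_t=0\}$,
$$
2|E_tB|\le E_t|B+\tilde B|\lesssim\eta^cW(D_t)(R+L)^C\log n.
$$
Its expectation is $O(n^C\eta^c)$ by Lemma 6.2. Together with (7.4) and (7.7), this proves the proposition. ∎

## 8. Proof of Theorem 3.1

Fix $Q$ as in Proposition 7.1. Let $M=n^{Q'}$, with $Q'$ to be chosen, and put $\epsilon=(\eta M^2)^{-1}$. Call a fork *heavy* if
$$
\mu_0(z),\ \mu_1(z)\ge1-\epsilon.
$$
When $Q'$ is large, each row has at most one heavy fork.

**Proposition 8.1.** *For every $q>0$ there is $Q'=Q'(d,p,q)$ such that, with probability $1-O(n^{-q})$, there is at most one heavy fork in the whole environment.*

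*Proof.* For a point $z'$ in one of the rows $1,\dots,n-1$, put
$$
r(z')=\frac{b_1(z')}{b_0(z')},\qquad T(z')=\frac{|Z_1-r(z')Z_0|}{|Z_1|}.
$$

Suppose that $z'\in\Pi_{t'}$ is heavy, and let $U_j=a(z')w_{z'}b_j(z')$. With $S_j$ referring to row $t'$, we have
$$
E_{t'}|Z_j-U_j|^2\le\epsilon S_j,\qquad S_j/2\le E_{t'}|U_j|^2\le S_j.
$$
Moreover,
$$
Z_1-r(z')Z_0=(Z_1-U_1)-\frac{U_1}{U_0}(Z_0-U_0).
$$
Hölder's inequality and Lemma 6.1 give $E_{t'}T(z')^{1/4}\lesssim\epsilon^{1/8}$. Thus, outside an event of probability $O(n\epsilon^{1/16})$,
$$
T(z')\le\epsilon^{1/4}\qquad\text{for every heavy fork }z'. \tag{8.1}
$$

Now suppose that row $t$ contains a fork $z$, and let $z'$ be any point in a later row. The ratio $r(z')$ involves only Gaussians in rows $t+2$ and beyond, so it is fixed under $E_t$. With $S_1$ now referring to row $t$,
$$
E_t|Z_1-r(z')Z_0|^2\ge s(y_z)^2\mu_1(z)S_1\ge\eta^3S_1.
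$$
Lemma 6.1 gives $E_tT(z')^{-1}\lesssim\eta^{-3/2}$. The conditional probability that $T(z')\le\epsilon^{1/4}$ is therefore $\lesssim\eta^{-3/2}\epsilon^{1/4}$.

By Lemmas 6.2 and 6.3(2), all forks satisfy $|y_{z'}|\le n^5$, except on an event whose probability decays faster than every power of $n$. The expected number of points in this region is $O(n^{1+5d})$. Sum the last estimate over these points and over $t$, and use (8.1). The probability of two heavy forks is then
$$
\lesssim n\epsilon^{1/16}+n^{2+5d}\eta^{-3/2}\epsilon^{1/4}+n^{-q}.
$$
Taking $Q'$ large proves the claim. ∎

The next step is the only one that uses the tail condition.

**Proposition 8.2.** *There is $Q'=Q'(d,p)$ such that $(\mathrm H_\alpha)$ implies*
$$
\sum_tE[W(D_t)N_t]\lesssim n^{\alpha Q'}(\log n)^C\,EW(D).
$$

*Proof.* Use Mecke's formula, fixing the environment and the position $y$ of the added point. If $s(y)<\eta$, the point is never a fork. Otherwise it is a fork exactly when its amplitude is at least some threshold $u$.

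Multiplying the amplitude by $M$ multiplies both odds $\mu_j/(1-\mu_j)$ by $M^2$. So the point is a heavy fork whenever its amplitude is at least $Mu$. Condition $(\mathrm H_\alpha)$ gives
$$
P(\omega\ge u)\lesssim M^\alpha P(\omega\ge Mu).
$$
This also holds for $u<1$, because $\omega\ge1$. By (7.1), the values of $W(D_t)$ at any two amplitudes above $u$ agree up to a factor $O((\log n)^C)$. Hence, if $N_t^*$ counts the heavy forks in row $t$,
$$
\sum_tE[W(D_t)N_t]\lesssim M^\alpha(\log n)^C\,E\sum_tW(D_t)N_t^*.
$$

Choose $q$ in Proposition 8.1 large in terms of $p$. By Lemma 6.2, the exceptional event then contributes $O(1)$ to the last expectation. Outside that event, the sum is at most $\max_tW(D_t)$. Since each $D-D_t$ has exponential tails,
$$
E\max_tW(D_t)\lesssim EW(D)+(\log n)^C.
$$
As $W\ge1$, the proposition follows. ∎

We can now prove Theorem 3.1. For $0\le r\le n$, let $\Phi(r)=1+ED^{2p}$, where $D$ is defined with $x=rv$. Almost surely $h_n$ is continuously differentiable on the line $\mathbb Rv$. The shear relation of Section 3 gives
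$$
\partial h_n(0)=-\sum_{t=1}^{n-1}\frac tn\operatorname{Re}\frac{\dot Z^{(t)}}{Z_0},
$$
where $\dot Z^{(t)}$ is the derivative associated with row $t$. This random variable belongs to $L^{3/2}$, by Lemmas 6.1–6.3.

By stationarity, moving $x$ by $sv$ has the same effect on the law of $D$ as moving the other endpoint from $0$ to $-sv$. Fubini's theorem therefore shows that $\Phi$ is absolutely continuous, with
$$
\Phi'(r)=2p\,E[\psi(D)\,\partial h_n(0)]=-2p\sum_{t=1}^{n-1}\frac tn\,I_t.
$$
Propositions 7.1 and 8.2, followed by Hölder's inequality, give
$$
|\Phi'(r)|\lesssim n^{21\delta+\alpha Q'}\,\Phi(r)^{1-1/p}.
$$
At $r=0$ we have $D=\log|\zeta^1/\zeta^0|$, so $\Phi(0)$ is a constant. Integrating,
$$
\|h_n(rv)-h_n(0)\|_{2p}^2\lesssim n^{21\delta+\alpha Q'}(1+r).
$$
The exponent $Q'$ depends only on $d$ and $p$. Choosing $\delta$ and $\alpha$ so that $21\delta+\alpha Q'\le2\varepsilon$ completes the proof. ∎
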